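# Free-field realization of all simple bounded modules for the full toroidal Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the vertex operator realization of the simple bounded modules for the full toroidal Lie algebra by settling level zero, and we compute the characters at that level. The main step is to determine the vertex algebra generated by the level-zero toroidal fields: it is the kernel of the chiral de Rham differential composed with a natural projection. This gives a simplicity criterion that needs no finiteness assumptions. It also gives all submodules of the chiral de Rham complex of a torus under the Lie algebra of vector fields.

## 1. Introduction

Let $N\ge1$, $R=\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}]$, $d_a=t_a\partial/\partial t_a$, $\mathcal D=\operatorname{Der}R$ and $\mathcal K=\Omega^1_R/dR$. Let $\dot{\mathfrak g}$ be a finite-dimensional simple Lie algebra, or zero. The full toroidal Lie algebra
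$$\mathfrak g(\mu,\nu)=(R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D$$
is an extension of $\bar{\mathfrak g}=(R\otimes\dot{\mathfrak g})\rtimes\mathcal D$ by $\mathcal K$, depending on two cocycle parameters [B1, §1].

A module is *bounded* if $d_0,\dots,d_N$ act diagonally with finite-dimensional weight spaces and the real parts of the eigenvalues of $d_0$ are bounded above. The *level* of a simple bounded module is the scalar by which $t_0^{-1}dt_0\in\mathcal K$ acts. Its *top* is the highest eigenspace $T$ of $d_0$. The top is simple over the subalgebra of $t_0$-degree zero, and it determines the module, which is denoted $L(T)$ [BB, B2].

**Previous results.**

* Billig [B1] constructed vertex operator representations of $\mathfrak g(1/c,0)$ at level $c\ne0,-h^\vee$.
* Billig [B2] then realized every simple bounded module of nonzero level, for all $\mu,\nu$.
* Billig and Futorny [BF1] treated $\mathcal D$, that is, level zero with $R\otimes\dot{\mathfrak g}$ acting trivially. They proved that the free-field modules are simple unless they occur in the chiral de Rham complex of [MSV], in which case they are reducible.
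* Billig and Futorny [BF2] for $\mathcal D$, and Pal [P] for $\mathfrak g(\mu,\nu)$, classified the simple modules with finite-dimensional weight spaces. Each is a subquotient of a module of tensor fields, or a $GL_{N+1}(\mathbb Z)$-twist of some $L(T)$. Here $L(T)$ is given abstractly, as the simple quotient of an induced module.

To my knowledge, two families of level-zero modules $L(T)$ had neither a realization nor a character formula. One consists of the modules on which $\dot{\mathfrak g}$ acts nontrivially. The other consists of the exceptional $\mathcal D$-modules left by [BF1].

**New results.** Theorem 3 gives realizations and characters for both families, for all $N,\mu,\nu$. Together with [B2], it realizes every simple bounded module at every level. It is deduced from two stronger statements.

* Theorem 1 determines the vertex algebra generated by $\bar{\mathfrak g}$ in the free-field realization.
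* Theorem 2 extends the simplicity theorem of [BF1] to non-weight modules and arbitrary tops, and finds all submodules in the exceptional case. It is a vertex analogue of the theorem of [LLZ] on tensor modules.

The simplicity theorem of [BF1] is not used in the proofs.

## 2. Setting and statements

Modules over vertex algebras are weak modules. We write $Y(w,z)=\sum w_{(n)}z^{-n-1}$, with $w(n)=w_{(n)}$ for generating fields, and $D$ for the translation operator. Tensor signs and vacuum vectors are often omitted. The indices $a,b,p$ run over $1,\dots,N$, and $\epsilon_p$ is the standard basis of $\mathbb Z^N$.

### 2.1. The free-field action

Let $H=\bigoplus_{r\in\mathbb Z^N}e^r\,\mathbb C[u_a(-j),v_a(-j):j\ge1]$ be the vertex algebra $V^+_{Hyp}$ of [B1]. The only nonzero brackets of the currents are $[u_a(m),v_a(-m)]=m$. We have $u_a(0)=0$, $v_a(0)e^r=r_ae^r$, and
$$Y(e^r,z)=e^r\,e^{r\cdot x(z)}\exp\Big(-\sum_{j\ge1}r\cdot u(j)\frac{z^{-j}}j\Big),\qquad x_a(z)=\sum_{j\ge1}u_a(-j)\frac{z^j}{j}.$$
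For $\gamma\in\mathbb C^N$, the same formulas make $H_\gamma=e^\gamma H$ a simple $H$-module.

Let
$$A=V^0(\dot{\mathfrak g})\otimes V^1(\mathfrak{gl}_N)\otimes \mathrm{Vir}^0,\qquad \mathcal V=H\otimes A .$$
The factors of $A$ are the universal affine vertex algebras of levels $0$ and $1$ (the latter for the trace form) and the universal Virasoro vertex algebra of central charge $0$. Put $\omega^A=\omega^{\dot{\mathfrak g}}+\omega^{gl}+\omega^{vir}$. Here $\omega^{\dot{\mathfrak g}}$ is the Sugawara vector and, with $I=\sum E_{aa}$,
$$\omega^{gl}=\frac1{2(N+1)}\Big(\sum_{a,b}E_{ab}(-1)E_{ba}+I(-1)I\Big)+\frac12DI .$$

For $r\in\mathbb Z^N$ and $g\in\dot{\mathfrak g}$, define elements of $\mathcal V$ by
$$g[r]=e^rg,\qquad d_a[r]=v_a(-1)e^r+\sum_pr_pe^rE_{pa},\qquad \ell[r]=\sum_au_a(-1)d_a[r]+e^r\omega^A. \tag{1}$$
Every $\mathcal V$-module is a $\bar{\mathfrak g}$-module, and hence a level-zero $\mathfrak g(\mu,\nu)$-module, via
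$$t_0^jt^rg\mapsto g[r]_{(j)},\qquad t_0^jt^rd_a\mapsto d_a[r]_{(j)},\qquad t_0^jt^rd_0\mapsto-\ell[r]_{(j+1)}. \tag{2}$$

For $\mathcal D$ this is Billig's action as given in [BF1, (6.11)–(6.12)], applied with the Virasoro vector $\omega^{\dot{\mathfrak g}}+\omega^{vir}$ of central charge $0$. To compare the formulas, use
$$\Big(\sum_a u_a(-1)v_a\Big)_{(-1)}e^r=\sum_a u_a(-1)v_a(-1)e^r+r\cdot u(-2)e^r.$$
The brackets involving $R\otimes\dot{\mathfrak g}$ follow from the commutator formula, because the only nonzero $n$-th products with $g[m]$ for $n\ge0$ are
$$g'[r]_{(0)}g[m]=[g',g][r+m],\qquad d_a[r]_{(0)}g[m]=m_a\,g[r+m],$$
$$\ell[r]_{(0)}g[m]=Dg[r+m],\qquad \ell[r]_{(1)}g[m]=g[r+m].$$

Let $U\subset\mathcal V$ be the vertex subalgebra generated by the elements (1).

### 2.2. The chiral de Rham complex

Let $\Lambda=\bigoplus_{k\in\mathbb Z}\Lambda^k$ be the vertex superalgebra of free fermions $\varphi_a,\psi_a$. They have charges $1$ and $-1$, and $[\varphi_a(m),\psi_b(n)]_+=\delta_{ab}\delta_{m+n,-1}$. We use the following standard facts about the boson–fermion correspondence and level-one modules (see [K, FZ]).

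* The map $E_{ab}\mapsto\varphi_a(-1)\psi_b$ sends $V^1(\mathfrak{gl}_N)$ onto $\Lambda^0$, and sends $\omega^{gl}$ to $\sum_a\varphi_a(-2)\psi_a$.
* Its kernel is generated by $E_{12}(-1)^2\mathbf 1$ if $N\ge2$, and is zero if $N=1$.
* $\Lambda^k$ is the tensor product of the level-one integrable $\widehat{\mathfrak{sl}}_N$-module labelled by $k \bmod N$ and the Heisenberg Fock module with $I(0)=k$. In particular, it is simple.

Extend this map to $A\to\Lambda^0$ by sending $\dot{\mathfrak g}$ and $\omega^{vir}$ to zero, and let $J\subset A$ be the kernel. Put $\Omega=H\otimes\Lambda$ and $\Omega^k=H\otimes\Lambda^k$. Let $\pi:\mathcal V\to\Omega^0$ be the induced surjection, so $\ker\pi=H\otimes J$.

The chiral de Rham differential [MSV] is
$$Q=\Big(\sum_av_a\varphi_a\Big)_{(0)}=\sum_{a,n}v_a(n)\varphi_a(-n-1).$$
It acts on $P\otimes\Lambda$ for every $H$-module $P$. It satisfies $Q^2=0$, and its supercommutator with $w_{(n)}$ is $(Qw)_{(n)}$. We have
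$$Qe^r=e^r\,r\cdot\varphi,\qquad [Q,\psi_a(n)]_+=v_a(n),\qquad [Q,u_a(-j)]=j\varphi_a(-j-1),$$
and therefore
$$\pi(d_a[r])=Q(e^r\psi_a),\qquad \pi(\ell[r])=Q\Big(\sum_au_a(-1)e^r\psi_a\Big). \tag{3}$$
Thus $Q$ commutes with $\bar{\mathfrak g}$, as in [BF1], and $\bar{\mathfrak g}$ maps $\ker Q$ into $\operatorname{im}Q$.

In particular, the cohomology of $\Omega_\gamma=H_\gamma\otimes\Lambda$ lies in the common kernel of $d_0,\dots,d_N$. This kernel is zero if $\gamma\notin\mathbb Z^N$. Otherwise it is the exterior algebra on the $\varphi_a(-1)$, on which $Q=0$. This recovers the known result [MSV, BF1]:
$$\dim \mathrm H^k(\Omega_\gamma,Q)=\begin{cases}\binom Nk,&\gamma\in\mathbb Z^N,\\[2pt] 0,&\gamma\notin\mathbb Z^N.\end{cases} \tag{4}$$

### 2.3. Results

**Theorem 1.** $U=\ker(Q\circ\pi:\mathcal V\to\Omega^1)$. Equivalently, $U\supset H\otimes J$ and $\pi(U)=\mathbb C\mathbf 1\oplus Q\Omega^{-1}$.

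An $A$-module has *positive energy* if $\omega^A_{(1)}$ is diagonalizable with spectrum in $h+\mathbb Z_{\ge0}$ for some $h\in\mathbb C$. Its eigenspaces may be infinite-dimensional.

**Theorem 2.** Let $P$ be any simple $H$-module and $M$ a simple $A$-module.

(a) If $J$ acts nontrivially on $M$, then $P\otimes M$ is a simple $\bar{\mathfrak g}$-module.

(b) If $M$ has positive energy, then $P\otimes M$ is a simple $\bar{\mathfrak g}$-module if and only if $M\not\cong\Lambda^k$ for all $k\in\mathbb Z$.

(c) The nonzero proper $\bar{\mathfrak g}$-submodules of $P\otimes\Lambda^k$ are exactly its subspaces lying between $\operatorname{im}Q$ and $\ker Q$. In particular, $Q(P\otimes\Lambda^{k-1})$ is simple for every $k\in\mathbb Z$.

We now turn to bounded modules. Let $V$ and $W$ be finite-dimensional simple modules for $\dot{\mathfrak g}$ and $\mathfrak{gl}_N$, and let $\beta\in\mathbb C$, $\gamma\in\mathbb C^N$. The tensor module $T(V,W,\beta,\gamma)=\bigoplus_{\lambda\in\gamma+\mathbb Z^N}e^\lambda\,(V\otimes W)$ has the action
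$$t^rg\cdot e^\lambda y=e^{\lambda+r}gy,\qquad t^rd_a\cdot e^\lambda y=e^{\lambda+r}\Big(\lambda_a+\sum_pr_pE_{pa}\Big)y,\qquad t^rd_0\cdot e^\lambda y=\beta e^{\lambda+r}y .$$
By the classification in [BF2] and [P, §5], the simple bounded modules of level zero are the $\bar{\mathfrak g}$-modules $L(T')$, where $T'$ is a simple subquotient of such a tensor module. We use this only to know that Theorem 3 covers all of them.

Let $L_{\dot{\mathfrak g}}(V)$ and $L_{gl}(W)$ be the simple affine modules of levels $0$ and $1$ with tops $V$ and $W$. Let $\Delta_V$ and $\Delta_W$ be their lowest conformal weights for $\omega^{\dot{\mathfrak g}}$ and $\omega^{gl}$. Let $L_{vir}(h)$ be the simple highest weight Virasoro module of central charge $0$. Put
$$F(V,W,\beta,\gamma)=H_\gamma\otimes L_{\dot{\mathfrak g}}(V)\otimes L_{gl}(W)\otimes L_{vir}(h),\qquad h=-\beta-\Delta_V-\Delta_W .$$

For $k=jN+i$ with $0\le i<N$, the top of $\Lambda^k$ is $W_k=\bigwedge^i\mathbb C^N\otimes\det^j$, of conformal weight $\Delta_k=N\binom j2+ij$. Call the triples $(V,W,\beta)=(\mathbb C,W_k,-\Delta_k)$ *exceptional*, and set
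$$T_k(\gamma)=T(\mathbb C,W_k,-\Delta_k,\gamma),\qquad Z^k(\gamma)=Q(H_\gamma\otimes\Lambda^{k-1}).$$
For $\lambda\in\gamma+\mathbb Z^N$, let $\operatorname{ch}_\lambda$ denote the trace of $q^{-d_0}$ on the subspace where $(d_1,\dots,d_N)=\lambda$. Put $(q)_\infty=\prod_{n\ge1}(1-q^n)$.

**Theorem 3.**

(a) If $(V,W,\beta)$ is not exceptional, then $T=T(V,W,\beta,\gamma)$ is simple and $L(T)\cong F(V,W,\beta,\gamma)$. Hence
$$\operatorname{ch}_\lambda L(T)=(q)_\infty^{-2N}\,\operatorname{ch}L_{\dot{\mathfrak g}}(V)\,\operatorname{ch}L_{gl}(W)\,\operatorname{ch}L_{vir}(h).$$

(b) Every $Z^k(\gamma)$ is a simple bounded module. Its top is

* $T_{k-1}(\gamma)$ if $k\le0$;
* the module $QT_{k-1}(\gamma)$ of exact $k$-forms if $1\le k\le N$;
* $T_k(\gamma)$ if $k>N$.

If $T'$ is a simple subquotient of $T_k(\gamma)$, then $L(T')$ is $Z^k(\gamma)$, $Z^{k+1}(\gamma)$ or the trivial module.

(c) With $|n|=n_1+\dots+n_N$,
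$$\operatorname{ch}_\lambda Z^k(\gamma)=\frac1{(q)_\infty^{3N}}\sum_{n\in\mathbb Z^N,\ |n|\ge k}(-1)^{|n|-k}\,q^{\sum_a n_a(n_a-1)/2}\;-\;\delta_{\lambda,0}\binom{N-1}{k-1}.$$
The binomial coefficient is zero unless $1\le k\le N$.

For example, if $N=k=1$ and $\lambda\neq0$, the character is $1+2q+6q^2+14q^3+32q^4+\cdots$.

## 3. Tools

We use three standard facts, which also hold for vertex superalgebras.

**(S1)** A subspace stable under all modes of a set of elements is stable under all modes of the vertex subalgebra they generate. So the $\bar{\mathfrak g}$-submodules of a $\mathcal V$-module are its $U$-submodules.

**(S2)** For any vector $y$ of a module, $w_{(m)}w'_{(n)}y$ is a finite linear combination of vectors $(w_{(i)}w')_{(j)}y$ [LL, §4.5].

**(S3)** Our algebras have countable dimension, so their simple modules have only scalar endomorphisms. Thus Jacobson's density theorem applies over $\mathbb C$. In particular, a tensor product of simple modules is simple over the tensor product of the algebras.

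Let $B_0=\mathbb C[u_a(-j):j\ge1]$ and $B=\bigoplus_re^rB_0\subset H$. Then $B$ is a commutative vertex algebra, generated by the $e^r$ under multiplication and $D$.

**Lemma 4.** Let $S$ be a $\bar{\mathfrak g}$-submodule of a $\mathcal V$-module. Let $S^\circ$ be the largest subspace of $S$ stable under all modes of $B$. Then $S^\circ$ is a $\mathcal V$-submodule.

*Proof.* Let $\xi$ be $g[r]$, $d_a[r]$ or $\ell[r]$. Then $\xi_{(n)}e^m=0$ for $n>0$, and $\xi_{(0)}e^m$ equals $0$, $m_ae^{r+m}$ or $m\cdot u(-1)e^{r+m}$ respectively. So $[\xi_{(n)},e^m_{(k)}]$ is a mode of an element of $B$.

It follows that $S^\circ+\xi_{(n)}S^\circ\subset S$ is stable under the modes of all $e^m$, and hence under those of $B$. By maximality, $\xi_{(n)}S^\circ\subset S^\circ$.

By (S1) it remains to see that $B$ and $U$ generate $\mathcal V$. They generate $H$, because $v_a=d_a[0]$. Then $d_a[\epsilon_p]$ yields $E_{pa}$, $g[0]$ yields $g$, and $\ell[0]$ yields $\omega^{vir}$. ∎

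Now let $M$ be an $A$-module. Suppose $w\in\mathbb C[u_b(-j),v_b(-j)]\otimes M$ does not involve the variables $v_p(-j)$. The definition of the normally ordered product gives, for $m\in\mathbb Z^N$ and $s\in\mathbb Z$,
$$Y(d_a[s\epsilon_p],z)\,e^{m-s\epsilon_p}w=e^m\,e^{sx_p(z)}\Big(\sum_{n\ne0}v_a(n)z^{-n-1}+(m_a-s\delta_{ap})z^{-1}+sE_{pa}(z)\Big)w. \tag{5}$$
Each coefficient in $z$ is a polynomial in $s$. If a vector-valued polynomial takes values in a subspace at all integers, then its coefficients lie in that subspace. We use this repeatedly. The idea of exploiting such polynomial dependence comes from [BB] and from the "differentiators" of [BF2].

## 4. Vector fields generate the exact chiral forms of charge zero

**Proposition 5.** Let $\bar U\subset\Omega^0$ be the vertex subalgebra generated by the $\pi(d_a[r])$ with $1\le a\le N$ and $r\in\mathbb Z^N$. Then $\bar U=\pi(U)=\mathbb C\mathbf 1\oplus Q\Omega^{-1}$.

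*Proof.* By (3) and (4), $\bar U\subset\ker Q\cap\Omega^0=\mathbb C\mathbf 1\oplus Q\Omega^{-1}$. Put
$$S=\{w\in\Omega^{-1}:Qw\in\bar U\},\qquad C=\{w\in B_0\otimes\Lambda^{-1}:e^mw\in S\text{ for all }m\in\mathbb Z^N\}.$$
Since $Q$ commutes with $D$ and with the modes of $\bar U$, these operators preserve $S$. We will show that $S=\Omega^{-1}$.

Fix $a$, and write $u,v,E$ for $u_a,v_a,E_{aa}$. Put $\theta_k=\psi_a(-k-1)\mathbf 1$, which is zero for $k<0$. Then
$$D\theta_k=(k+1)\theta_{k+1},\qquad E(n)\theta_k=-\theta_{k-n}\quad(n\ge0),\qquad E(-1)\theta_0=-\theta_1 .$$

*Step 1: $\theta_0$, $\theta_1$ and $u(-1)\theta_1$ lie in $C$.*

We have $\theta_0\in C$ by (3). Apply (5) with $p=a$. If $w\in C$, then every coefficient in $s$ and $z$ lies in $S$. We need the following five, written without the common factor $e^m$.

| $w$ | monomial | coefficient |
|---|---|---|
| $\theta_0$ | $s^2z^0$ | $-2u(-1)\theta_0$ |
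| $\theta_0$ | $s^1z^0$ | $m_au(-1)\theta_0-\theta_1$ |
| $\theta_0$ | $s^3z^1$ | $-u(-1)^2\theta_0$ |
| $\theta_0$ | $s^2z^1$ | $\frac12m_au(-1)^2\theta_0-u(-1)\theta_1-u(-2)\theta_0$ |
| $\theta_1$ | $s^2z^0$ | $-2u(-1)\theta_1-\frac12u(-2)\theta_0$ |

The first two rows give $\theta_1\in C$, so the fifth row may be used. The last three rows then give $u(-1)\theta_1\in C$.

*Step 2: an operator product.*

For $l\ge0$ we have
$$Q(e^r\theta_l)=v(-l-1)e^r+e^r\,(r\cdot\varphi)(-1)\theta_l.$$
Apply the field of this element to $c\,\theta_k$, where $c\in B$ and $k\ge0$. In the two normally ordered products, the creation parts of $v$ and $\varphi$ contribute only regular terms. The annihilation part of $r\cdot\varphi(z)$ sends $\theta_k$ to $r_az^{-k-1}\mathbf 1$. Hence, modulo $\Omega[[z]]$,
$$Y(Q(e^r\theta_l),z)\,c\,\theta_k\equiv e^re^{r\cdot x(z)}\Big(\sum_{j\ge0}\binom{-j-1}{l}z^{-j-l-1}(v(j)c)\,\theta_k-r_az^{-k-1}c\,e^{zD}\theta_l\Big). \tag{6}$$
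If $\theta_l\in C$ and $c\,\theta_k\in S$, then the coefficients of all negative powers of $z$ in (6) lie in $S$.

*Step 3: $\theta_k\in C$ for all $k$.*

Suppose $\theta_k,\theta_l\in C$ with $l\ge1$. In (6) take $r=s\epsilon_a$ and $c=e^{m-r}$. The coefficient of $sz^{-l}$ gives
$$e^m\Big((-1)^lm_au(-1)\theta_k-\binom{k+1}{l}\theta_{k+1}\Big)\in S. \tag{7}$$
The case $k=l=1$ and Step 1 give $\theta_2\in C$. So for any $\theta_k\in C$ we may add the cases $l=1$ and $l=2$ of (7). The sum is $-\binom{k+2}2e^m\theta_{k+1}$, and the claim follows by induction.

*Step 4: $B\theta_k\subset S$ for all $k$.*

Let $B'=\{c\in B:c\,\theta_k\in S\text{ for all }k\}$. This space contains $\mathbf 1$. It is $D$-stable, because
$$(Dc)\theta_k=D(c\,\theta_k)-(k+1)c\,\theta_{k+1}.$$
Let $c\in B'$ and $l\ge0$. Choose $k$ so large that $v(j)c=0$ whenever $j+l\ge k$. The coefficient of $z^{-k-1}$ in (6) is then $-r_ae^rc\,\theta_l$. Thus $e^rB'\subset B'$ whenever $r_a\ne0$. Every element of $\mathbb Z^N$ is a sum of two such $r$, so $e^rB'\subset B'$ for all $r$.

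The set $\{b\in B:bB'\subset B'\}$ is therefore a $D$-stable subalgebra containing every $e^r$, so it equals $B$. Hence $B'=B$.

*Step 5: conclusion.*

Step 4 holds for each $a$. By (3), $\pi(\ell[r])\in\bar U$, and so $\bar U=\pi(U)$. Thus $S$ is a $\bar{\mathfrak g}$-submodule of the simple $\mathcal V$-module $\Omega^{-1}$. Since $S^\circ\supset B\theta_0\ne0$, Lemma 4 gives $S=\Omega^{-1}$. ∎

## 5. Proof of Theorem 1

By Proposition 5, it remains to show that $H\otimes J\subset U$. By Lemma 4, $U^\circ$ is a $\mathcal V$-submodule of $\mathcal V$. It is therefore an ideal, since $\mathcal V$ is conformal. The ideal $J$ is generated by $\dot{\mathfrak g}$, by $E_{12}(-1)^2\mathbf 1$ when $N\geq2$, and by $\omega^{vir}$. So it suffices to prove $Bw\subset U$ for each of these generators $w$, since then $w\in U^\circ$.

### (i) The generators in $\dot{\mathfrak g}$

The space $\{b\in B:b\,\dot{\mathfrak g}\subset U\}$ contains all $e^r$. The level is zero, so $(bg)_{(0)}(b'g')=bb'[g,g']$. As $\dot{\mathfrak g}$ is perfect, the space is closed under multiplication.

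We also have $\omega^{\dot{\mathfrak g}}\in U$ and $(Db)g=D(bg)-\omega^{\dot{\mathfrak g}}_{(0)}(bg)$. So the space is $D$-stable, and it equals $B$.

### (ii) The generator $E_{12}(-1)^2\mathbf 1$

Write $y^k=E_{12}(-1)^k\mathbf 1$. We first obtain $e^my^2$, then $by^k$ for large $k$, and finally lower $k$ to $2$.

Put $w_0=v_2+\sum_pm_pE_{p2}$, so that $d_2[m-s\epsilon_1]=e^{m-s\epsilon_1}(w_0-sy)$. We have $E_{12}(0)w_0=m_2y$ and $E_{12}(n)w_0=0$ for $n>0$. Formula (5) with $(a,p)=(2,1)$ gives
$$d_2[s\epsilon_1]_{(-1)}d_2[m-s\epsilon_1]=e^m\Big(\big(v_2(-1)+sE_{12}(-1)\big)(w_0-sy)+sm_2u_1(-1)w_0\Big).$$
The coefficient of $s^2$ shows that $e^my^2\in U$ for all $m$.

Next we work in the commutative vertex algebra generated by $B$ and $y$. Let $B''$ be the set of $b\in B$ such that $by^{2k}\in U$ for all sufficiently large $k$. Since $y^2\in U$, this is a subalgebra containing all $e^m$. It is $D$-stable, because
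$$(Db)\,y^{2k+2}=y^2\,D(by^{2k})-k\,D(y^2)\,by^{2k}.$$
Thus $B''=B$.

Put $C'=\{w\in B_0\otimes A:e^mw\in U\text{ for all }m\}$. Multiplying by $e^my^2$, we see that for each $b\in B_0$ we have $by^k\in C'$ for all large even $k$.

The coefficient of $sz^{-2}$ in (5) with $(a,p)=(1,2)$ shows that $C'$ is stable under
$$E_{21}(1)+\delta,\qquad\text{where }\ \delta=\sum_{j\ge1}\tfrac1j\,u_2(-j)v_1(j+1).$$
The operator $\delta$ lowers the degree in $B_0$ by one. At level one, $E_{21}(1)y^k=k(2-k)y^{k-1}$. Therefore
$$by^k\in C'\quad\Longrightarrow\quad k(2-k)\,by^{k-1}+(\delta b)\,y^k\in C'. \tag{8}$$

We show by induction on the degree of a homogeneous $b\in B_0$ that $by^k\in C'$ for all $k\ge2$. The term $(\delta b)y^k$ in (8) is zero or lies in $C'$ by induction. So $by^k\in C'$ implies $by^{k-1}\in C'$ for $k\ge3$, and we descend from large even $k$. In particular, $By^2\subset U$.

### (iii) The generator $\omega^{vir}$

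Put
$$\ell'[r]=\ell[r]-e^r(\omega^{\dot{\mathfrak g}}+\omega^{vir})\in H\otimes V^1(\mathfrak{gl}_N).$$
By Proposition 5, there is an element $\xi$ of the vertex algebra generated by the $d_a[m]$ with $\pi(\xi)=\pi(\ell'[r])$. Then $\ell'[r]-\xi$ lies in the kernel of $\pi$ on $H\otimes V^1(\mathfrak{gl}_N)$. This kernel is zero if $N=1$, and lies in $U^\circ$ by (ii) if $N\ge2$. So $\ell'[r]\in U$. By (i), $e^r\omega^{\dot{\mathfrak g}}\in U^\circ$. Hence $e^r\omega^{vir}\in U$ for all $r$.

The central charge of $\omega^{vir}$ is zero, so for $b,b'\in B$,
$$(b\,\omega^{vir})_{(1)}(b'\omega^{vir})=2bb'\omega^{vir},\qquad (Db)\,\omega^{vir}=D(b\,\omega^{vir})-\omega^{vir}_{(0)}(b\,\omega^{vir}).$$
As in (i), this gives $B\omega^{vir}\subset U$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

By (S3), $P\otimes M$ is a simple $\mathcal V$-module.

### Part (a)

By the commutator formula, the vectors killed by all modes of the ideal $H\otimes J$ form a $\mathcal V$-submodule. It is proper by hypothesis, so it is zero.

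Thus for $y\ne0$, the span of the vectors $w_{(n)}y$ with $w\in H\otimes J$ is nonzero. By (S2) this span is a $\mathcal V$-submodule, so it equals $P\otimes M$. By Theorem 1, it lies in the $\bar{\mathfrak g}$-submodule generated by $y$.

### Part (c)

Put $X=P\otimes\Lambda$ and $X^k=P\otimes\Lambda^k$.

First, $Q$ is nonzero on each $X^k$. Choose a monomial $\xi\in\Lambda^k$ containing $\psi_1(-1)$. Since $[u_1(1),v_1(-1)]=1$, there is $f\in P$ with $v_1(-1)f\ne0$. The nonzero vectors $\varphi_a(n)\xi$ are distinct monomials up to sign. So the term $v_1(-1)f\otimes\varphi_1(0)\xi$ of $Q(f\otimes\xi)$ cannot cancel.

Together with (3), this shows that every subspace between $\operatorname{im}Q$ and $\ker Q$ is a nonzero proper submodule.

For the converse we use a density argument in the style of [DLM]. Consider finite sums
$$\Theta=\sum_i w^i_{(n_i)},\qquad w^i\in\Omega^{-1}.$$
By Theorem 1, the operator $Q\Theta+\Theta Q=\sum_i(Qw^i)_{(n_i)}$ preserves every $\bar{\mathfrak g}$-submodule.

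The space $X$ is simple over the associative algebra generated by the modes of $\Omega$. By density, this algebra sends any linearly independent vectors $y_1,\dots,y_n$ to arbitrarily prescribed vectors. By (S2), applied to $X^{\oplus n}$, a finite sum of single modes suffices. Suppose each $y_i$ has a definite charge, and its prescribed image has charge one less. Taking components of charge $-1$, we may then use an operator $\Theta$ as above.

Now let $0\ne y\in X^k$, and let $S$ be the $\bar{\mathfrak g}$-submodule it generates.

* Suppose $Qy=0$. Given $y'\in X^{k-1}$, choose $\Theta$ with $\Theta y=y'$. Then $Qy'=(Q\Theta+\Theta Q)y\in S$. Thus $S\supset QX^{k-1}$.
* Suppose $Qy\ne0$. Then $y$ and $Qy$ are linearly independent. Given $y'\in X^k$, choose $\Theta$ with $\Theta y=0$ and $\Theta Qy=y'$. Then $y'=(Q\Theta+\Theta Q)y\in S$. Thus $S=X^k$.

So every nonzero proper submodule lies in $\ker Q$ and contains $\operatorname{im}Q$.

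### Part (b)

By (a) and (c), we may assume that $M$ is a simple positive energy $\Lambda^0$-module not isomorphic to any $\Lambda^k$. We must show that $P\otimes M$ is simple.

Such an $M$ is the tensor product of a level-one integrable $\widehat{\mathfrak{sl}}_N$-module [FZ] and a Heisenberg Fock module. So it is obtained from some $\Lambda^k$ by replacing $E_{ab}(z)$ with $E_{ab}(z)+\alpha\delta_{ab}z^{-1}$. Here $\alpha\notin\mathbb Z$, since otherwise $M\cong\Lambda^{k+N\alpha}$.

Equivalently, the fermion fields are replaced with the twisted fields $z^\alpha\varphi_a(z)$ and $z^{-\alpha}\psi_a(z)$. Their contraction is $(z_1/z_2)^\alpha/(z_1-z_2)$. Expanding at $z_1=z_2$ gives
$$Y_M(\varphi_a(-j-1)\psi_a,z)=\;:\!\tfrac1{j!}\partial_z^j\big(z^\alpha\varphi_a(z)\big)\,z^{-\alpha}\psi_a(z)\!:+\binom{\alpha}{j+1}z^{-j-1}.$$

Let $S\subset P\otimes M$ be a $\bar{\mathfrak g}$-submodule. By Theorem 1, it is stable under the modes of
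$$Q\big(u_a(-j-1)\psi_a\big)=u_a(-j-1)v_a+(j+1)\varphi_a(-j-2)\psi_a,\qquad j\ge0 .$$
Up to an additive scalar, the coefficient of $z^{-l-j-2}$ in the corresponding field is
$$\sum_{n\in\mathbb Z}f(n):\!u_a(n)v_a(l-n)\!:+\sum_{n\in\mathbb Z}(\alpha-n)f(n-\alpha):\!\varphi_a(n-1)\psi_a(l-n)\!:, \tag{9}$$
with $f(t)=\binom{-t-1}{j}$. By linearity, (9) preserves $S$ for every polynomial $f$.

On a given vector, only finitely many of the normally ordered products in (9) are nonzero. Since $\alpha\notin\mathbb Z$, we can choose $f$ with $f(n)=0$ and $f(n-\alpha)=1/(\alpha-n)$ for all the relevant $n$. Then (9) acts on that vector as $E_{aa}(l)$ plus a scalar. So $S$ is stable under all modes of $E_{aa}$.

Finally, $E_{aa}(1)d_a[r]=r_ae^r$. By (S1), $S$ is stable under the modes of every $e^r$, so $S=S^\circ$. By Lemma 4, $S$ is $0$ or $P\otimes M$. ∎

## 7. Proof of Theorem 3

The module $F=F(V,W,\beta,\gamma)$ is bounded, with top $\bigoplus_\lambda e^\lambda(V\otimes W)$. By (1) and (2), the elements $t^rg$ and $t^rd_a$ act on the top as in the tensor module.

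The mode $(u_a(-1)d_a[r])_{(1)}$ kills the top, because $u_a(n)$ does so for $n\ge0$ and $d_a[r]_{(n)}$ does so for $n\ge1$. Hence $t^rd_0$ acts on the top as $-(\Delta_V+\Delta_W+h)e^r=\beta e^r$. So the top of $F$ is $T(V,W,\beta,\gamma)$.

**(a)** The $A$-module $L_{\dot{\mathfrak g}}(V)\otimes L_{gl}(W)\otimes L_{vir}(h)$ is simple and has positive energy. It is isomorphic to some $\Lambda^k$ exactly when $(V,W,\beta)$ is exceptional. Otherwise $F$ is simple by Theorem 2(b). Its top $T$ is then simple, and $F\cong L(T)$. The character is the product of the characters of the factors.

**(b)** Simplicity follows from Theorem 2(c). The top of $\Omega^k_\gamma=H_\gamma\otimes\Lambda^k$ is $T_k(\gamma)$, and $\Delta_{k+1}-\Delta_k=\lfloor k/N\rfloor$. Recall that $Q$ commutes with $d_0$.

* If $k\le0$, then $\Delta_{k-2}>\Delta_{k-1}$, so $T_{k-1}(\gamma)$ contains no nonzero exact vector. By (4), $Q$ is injective on it. Its image is the top of $Z^k(\gamma)$.
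* If $1\le k\le N$, then $\Delta_{k-1}=\Delta_k=0$. The map $Q:T_{k-1}(\gamma)\to T_k(\gamma)$ is the ordinary de Rham differential, which is nonzero. Its image is the top of $Z^k(\gamma)$.
* If $k>N$, then $\Delta_{k+1}>\Delta_k$, so $QT_k(\gamma)=0$. By (4), $T_k(\gamma)\subset Z^k(\gamma)$.

The filtration $0\subset Z^k(\gamma)\subset\ker Q\subset\Omega^k_\gamma$ has factors $Z^k(\gamma)$, a trivial module (possibly zero), and $Z^{k+1}(\gamma)$. Intersect it with the top $T_k(\gamma)$. Each factor of the resulting filtration is zero, trivial, or the top of $Z^k(\gamma)$ or of $Z^{k+1}(\gamma)$. These two tops are simple, so the last assertion of (b) follows from the Jordan–Hölder theorem.

**(c)** By the boson–fermion correspondence,
$$\operatorname{ch}_\lambda\Omega^j_\gamma=(q)_\infty^{-3N}\sum_{|n|=j}q^{\sum_an_a(n_a-1)/2}.$$
The filtration above and (4) give
$$\operatorname{ch}_\lambda\Omega^j_\gamma=\operatorname{ch}_\lambda Z^j(\gamma)+\operatorname{ch}_\lambda Z^{j+1}(\gamma)+\delta_{\lambda,0}\binom Nj .$$
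Multiply by $(-1)^{j-k}$ and sum over $j\ge k$. Since $\Delta_j\to\infty$, each power of $q$ occurs in only finitely many terms, and the sum telescopes. The formula follows from $\sum_{j\ge k}(-1)^{j-k}\binom Nj=\binom{N-1}{k-1}$. ∎
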